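\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Surj}{Surj}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\hShv}{\mathrm{hShv}}

\title{Derived invariance of unipotent homotopy types via Witt vectors}
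\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondal and Reinecke proved that derived equivalent Calabi--Yau varieties in
characteristic $p>0$ have the same unipotent homotopy type, and that this homotopy
type is functorial in Fourier--Mukai kernels when $p$ and the dimension both exceed
$2$. We give a short proof of both statements. Starting from one relation in Witt
vector cohomology, we build a model for the cosimplicial algebra $R\Gamma(X,\cO)$
by adjoining variables. The construction is controlled by the fact that the
cohomology of a free algebra is a free module over the Frobenius. The proof uses
no homotopy group schemes, suspension theorem or topological Hochschild homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we reprove the derived invariance theorem for Calabi--Yau varieties,
which is the main application of the unipotent homotopy theory of Mondal and
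Reinecke \cite{MR}. We first recall the setting and the statements.

Let $k$ be an algebraically closed field of characteristic $p>0$. A
\emph{Calabi--Yau variety} of dimension $n\ge1$ is a smooth projective variety $X$
over $k$ with $\omega_X\simeq\cO_X$ and $H^i(X,\cO)=0$ for $0<i<n$. The complex
$R\Gamma(X,\cO)$ underlies a cosimplicial commutative $k$-algebra. To\"en
\cite{Toe} attaches a higher stack $\Spec A$ to any such algebra $A$, and the
\emph{unipotent homotopy type} of $X$ is
\[ \UU(X)=\Spec R\Gamma(X,\cO). \]
Two varieties are \emph{derived equivalent} if their categories $D_{\mathrm{perf}}$
are equivalent as $k$-linear triangulated categories. Antieau and Bragg \cite{AB}
showed that $H^n(X,W)$, the Cartier module of the Artin--Mazur formal group
\cite{AM}, is a derived invariant. Mondal and Reinecke extended this to the whole
homotopy type.

\begin{theorem}[{\cite[Thm.~7.2.3]{MR}}]\label{thmA}
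If $X$ and $Y$ are derived equivalent Calabi--Yau varieties of dimension $n$ over
$k$, then $\UU(X)\simeq\UU(Y)$.
\end{theorem}

They also proved a functorial refinement, which involves the following category.

\begin{definition}
Write $\CY_n$ for the category of Calabi--Yau varieties of dimension $n$ over $k$.
The category $\mathcal N\CY_n$ has the same objects. Its morphisms from $X$ to $Y$
are the isomorphism classes of kernels $P\in D_{\mathrm{perf}}(X\times Y)$, composed
by convolution. The functor $\mathcal N\colon\CY_n\to\mathcal N\CY_n^{\mathrm{op}}$
takes $f\colon Y\to X$ to the structure sheaf
$\cO_{\Gamma_f}\in D_{\mathrm{perf}}(X\times Y)$ of its graph. We write $\hShv(k)$
for the homotopy category of higher stacks over $k$.
\end{definition}

\begin{theorem}[{\cite[Thm.~7.2.4]{MR}}]\label{thmB}
If $p>2$ and $n>2$, then $\UU\colon\CY_n\to\hShv(k)$ extends along $\mathcal N$ to a
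canonical functor $\widetilde\UU\colon\mathcal N\CY_n^{\mathrm{op}}\to\hShv(k)$.
\end{theorem}

The only earlier proof of these theorems known to us is the one in \cite{MR}. It
identifies the homotopy group scheme $\pi_n^{\mathrm U}(X)$ with the dual of the
Artin--Mazur formal group $\Phi$, using a representability criterion for duals of
unipotent group schemes. It then maps the formal sphere $\Sigma^{n-1}B\Phi^\vee$
into the Postnikov tower of $\UU(X)$, using To\"en's structure theory of affine
stacks and vanishing theorems in flat cohomology. Theorem~\ref{thmB} requires in
addition the computation of $\pi_{n+1}^{\mathrm U}(X)$. This rests on
quasi-coherent sheaves and base change for affine stacks, a Freudenthal suspension
theorem, Whitehead products and tensor products of group schemes.

We replace all of these steps by a direct proof of one statement about cosimplicial
algebras.

\begin{definition}
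Let $n\ge1$. A cosimplicial commutative $k$-algebra $A$ is a \emph{cohomology
$n$-sphere} if $H^0(A)=k$, $\dim_kH^n(A)=1$, and $H^i(A)=0$ for $i\ne0,n$. Applying
the $p$-typical Witt vectors levelwise, we set
\[ M(A)=H^n(W(A)). \]
This group carries the operators $F$, $V$ and $[a]$ for $a\in k$. We write
$\Hom_\Cart$ for additive maps commuting with these operators, and $[A,A']$ for
morphisms in the homotopy category of cosimplicial commutative $k$-algebras.
\end{definition}

\begin{theorem}\label{thmC}
Let $A$ and $A'$ be cohomology $n$-spheres. Then the map
\[ [A,A']\longrightarrow\Hom_\Cart(M(A),M(A')) \]
is surjective, and every preimage of an isomorphism is an isomorphism. If $p>2$ and
$n>2$, the map is bijective. \textup{(}cf.\ Section~\ref{sec:maps}.\textup{)}
\end{theorem}

Here is the idea. A generator $\xi$ of $M(A)$ satisfies a relation $\varphi\xi=0$
with $\varphi=F-\sum_jV^j[a_j]$. There is a universal algebra $B$ with a Witt cocycle
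$x$ of degree $n$ and a cochain $y$ such that $dy=\varphi x$. The Artin--Hasse
exponential gives a basis of $B$ from which one reads off that $B$ has the cohomology
of a sphere in degrees $\le n+1$. We then adjoin variables to kill the remaining
cohomology. The resulting algebra $S$ depends only on $\varphi$ and $n$, and maps
from $B$ to cohomology $n$-spheres extend to $S$ for degree reasons. If $p>2$ and
$n>2$, then $H^{n+2}(B)$ vanishes as well, and homotopies extend too.

The point that needs an argument is that killing classes in high degrees does not
change the cohomology in low degrees. If $du=z$ and $Fz=0$, for instance, then $Fu$
is a new cocycle one degree below $z$. Repeating the process might seem to push
classes down indefinitely. However, the new classes in the lowest degree form a
\emph{free} module over the twisted polynomial ring $k[F]$. Killing a basis of such a
module creates nothing below it (Proposition~\ref{kill}).

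\subsection*{Further remarks}
The plan of treating $X$ as a sphere and passing through $H^n(X,W)$ is that of
\cite{MR}, and Theorem~\ref{thmC} is an algebraic form of the comparison with formal
spheres in \cite[\S7.2]{MR}. Our contribution is its proof. The other results of
\cite{MR}, such as the profiniteness, comparison and suspension theorems and the
value of $\pi_{n+1}^{\mathrm U}(X)$, are neither used nor reproved here. For the
stable theory that has since grown out of \cite{MR}, see \cite{MMY}.

Several of our tools have a history. Killing cohomology by adjoining variables is
Sullivan's method \cite{Sul}. Cosimplicial versions appear in \cite{Eke} and in
\cite[\S2.4]{Toe}, where $k[F]$-modules also play a role. Lemma~\ref{free} is
implicit in the calculations of Priddy \cite{Pri} and Breen \cite{Bre}; we prove it
by inspecting monomials. The relation $\varphi$ is Cartier's presentation of a
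one-dimensional formal group (see \cite{Haz}). The degeneration of $\varphi$ to $F$
in Lemma~\ref{basis} is used for $\varphi=F-1$ in \cite{MRT}. The observation that
the cohomology groups of $BG$ depend only on the coalgebra $\cO(G)$, which lies behind
Proposition~\ref{cohB}, is used in \cite[\S6.1]{MR}. Finally, the action of kernels
on $H^n(X,W)$ is obtained in \cite{AB,MR} from the spectrum $\mathrm{TR}$. We obtain
it from Bloch's curves in $K$-theory \cite{Blo}, which are related to $\mathrm{TR}$
by Hesselholt's work \cite{Hes}.

\subsection*{Outline of the paper}
Section~\ref{sec:cosimplicial} explains how to kill cohomology above a given degree.
In Section~\ref{sec:spheres}, we construct $B$, compute its cohomology and prove
Theorem~\ref{thmC}. Section~\ref{sec:CY} deduces Theorems~\ref{thmA} and~\ref{thmB}.

\subsection*{Notations and conventions}
In Sections~\ref{sec:cosimplicial} and~\ref{sec:spheres}, $k$ may be any field of
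characteristic $p>0$. From now on, an \emph{algebra} is a cosimplicial commutative
$k$-algebra $A=(A^q)_{q\ge0}$. We write $N$ for the normalized cochain complex; by the
Dold--Kan correspondence, it is an exact equivalence from cosimplicial abelian groups
to complexes in degrees $\ge0$. All cochains are normalized. Tensor products are taken
levelwise over $k$ and satisfy the K\"unneth formula.

Algebras form a model category whose weak equivalences are the quasi-isomorphisms and
whose fibrations are the levelwise surjections \cite[Thm.~2.1.2]{Toe}. All we use
about stacks is that $\Spec$ is a contravariant functor from its homotopy category to
$\hShv(k)$ \cite[\S2.2]{Toe}. For a variety $X$, the \v Cech algebra of a finite
affine open cover represents $R\Gamma(X,\cO)$.

Let $\Surj(q,d)$ be the set of order preserving surjections $[q]\to[d]$. For a
commutative group (or group scheme) $G$, the Dold--Kan correspondence takes $G[d]$ to
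the simplicial group $K(G,d)$ with $K(G,d)_q=G^{\Surj(q,d)}$, on which
$\theta\colon[q]\to[q']$ acts by
\begin{equation}\label{EM}
 (\theta^*g)_\sigma=\sum_{\tau\theta=\sigma}g_\tau
 \qquad\bigl(\sigma\in\Surj(q,d),\ \tau\in\Surj(q',d)\bigr).
\end{equation}

\section{Some results on cosimplicial algebras}\label{sec:cosimplicial}

Let $k[F]$ be the twisted polynomial ring with $Fa=a^pF$. The levelwise $p$-th power
map makes every algebra a cosimplicial left $k[F]$-module. By division with remainder,
every left ideal of the domain $k[F]$ is principal. Hence submodules of free left
$k[F]$-modules, of any rank, are free. The goal of this section is to deduce
Proposition~\ref{kill} from this fact.

\subsection{Frobenius on free algebras}
Given a family of integers $d_\alpha\ge1$, let $T$ be the algebra freely generated by
cocycles $u_\alpha$ of degree $d_\alpha$. By the Dold--Kan correspondence, $T^q$ is
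the polynomial ring on variables $u_{\alpha,\sigma}$ with
$\sigma\in\Surj(q,d_\alpha)$, and $\theta\colon[q]\to[q']$ acts by
\begin{equation}\label{variables}
 \theta_*(u_{\alpha,\sigma})=\sum_{\tau\theta=\sigma}u_{\alpha,\tau}.
\end{equation}
Let $T^+\subset T$ be the ideal of polynomials without constant term.

\begin{lemma}\label{free}
\leavevmode
\begin{enumerate}
\item The $k[F]$-module $H^i(T^+)$ is free for every $i$.
\item Suppose that $d_\alpha\ge d\ge1$ for all $\alpha$. Then $H^i(T^+)=0$ for $i<d$,
and $H^d(T^+)$ is generated over $k[F]$ by the $u_\alpha$ of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Q\subset T^+$ be spanned, in each level, by the monomials in which some
exponent is prime to $p$. By \eqref{variables}, $\theta_*$ takes distinct variables to
sums over disjoint sets of variables. So if $u_{\alpha,\sigma}$ has exponent $b$ in a
monomial $\mu$, then in each monomial of $\theta_*\mu$ the exponents of the
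$u_{\alpha,\tau}$ with $\tau\theta=\sigma$ add up to $b$. If $p\nmid b$, one of these
exponents is prime to $p$. Thus $Q$ is a cosimplicial subspace. Every monomial other
than $1$ is uniquely of the form $\mu^{p^j}$ for a monomial $\mu\in Q$. Therefore
$T^+=k[F]\otimes_kQ$, and $H^i(T^+)=k[F]\otimes_kH^i(Q)$.

(2) The levels of $T^+$ below $d$ are zero. An element of level $d$ is a polynomial $f$
in the $u_\alpha$ of degree $d$, with $f(0)=0$. Let $v_0,\dots,v_d$ be the copies of
this tuple of variables indexed by the $d+1$ surjections $[d+1]\to[d]$. By
\eqref{variables}, the coboundary of $f$ is
\[ f(v_0)+\sum_{i=1}^d(-1)^if(v_{i-1}+v_i)+(-1)^{d+1}f(v_d). \]
If this vanishes, setting $v_i=0$ for $i\ge2$ gives $f(v_0+v_1)=f(v_0)+f(v_1)$. An
additive polynomial is a linear combination of the $u_\alpha^{p^j}$.
\end{proof}

\subsection{Killing cohomology above a given degree}

\begin{proposition}\label{kill}
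Let $m\ge2$. Let $B$ be an augmented algebra such that $H^0(B)=k$, $H^1(B)=0$, and
$H^m(B)$ is a free $k[F]$-module \textup{(}for example, zero\textup{)}. Then there is
a map of algebras $B\to S$ with the following properties.
\begin{enumerate}
\item $H^i(B)\to H^i(S)$ is an isomorphism for $i<m$, and $H^i(S)=0$ for $i\ge m$.
\item $B\to S$ has the left lifting property with respect to every surjection of
algebras whose kernel $J$ satisfies $H^i(J)=0$ for all $i\ge m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose cocycles $z_\alpha$ of $B$ that represent a $k[F]$-basis of $H^m(B)$ and a
$k$-basis of $H^i(B)$ for each $i>m$. Let $B'$ be obtained from $B$ by freely
adjoining cochains $u_\alpha$ with $du_\alpha=z_\alpha$. Explicitly,
\[ B'=B\otimes_{\Sym B}\Sym D, \]
where $D\supset B$ is the cosimplicial vector space with
$ND=NB\oplus\bigoplus_\alpha ku_\alpha$ and $du_\alpha=z_\alpha$. Let $T$ be the free
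algebra on cocycles $u_\alpha$ of the same degrees, all of which are $\ge m-1$; thus
$T=\Sym(D/B)$. In each level, $B'$ is a polynomial ring over $B$. Its increasing
filtration by polynomial degree is cosimplicial, with associated graded $B\otimes T$.

The augmentation $\eta\colon B\to k$ kills the $z_\alpha$, because $N^ik=0$ for $i>0$.
It therefore extends to a map of algebras $B'\to T$ with $u_\alpha\mapsto u_\alpha$,
whose associated graded is $\eta\otimes\id$. In particular, $B'$ is augmented. The
induced map $B'/B\to T/k\simeq T^+$ is surjective, and its kernel has an exhaustive
increasing filtration with associated graded $\Ker(\eta)\otimes T^+$. The two factors
have cohomology in degrees $\ge2$ and $\ge m-1$, respectively. So the kernel has no
cohomology in degrees $\le m$, and we obtain injections of $k[F]$-modules
\begin{equation}\label{inject}
 H^i(B'/B)\hookrightarrow H^i(T^+)\qquad(i\le m).
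\end{equation}

By \eqref{inject} and Lemma~\ref{free}(2), $H^i(B'/B)=0$ for $i<m-1$, and
$H^{m-1}(B'/B)$ is generated by the $u_\alpha$ of degree $m-1$. The connecting map
$H^{m-1}(B'/B)\to H^m(B)$ is $k[F]$-linear and takes these generators to a basis, so
it is bijective. Hence $H^i(B)\to H^i(B')$ is an isomorphism for $i<m$. For $i\ge m$
it is zero by construction. It follows that
\[ H^m(B')\hookrightarrow H^m(B'/B)\hookrightarrow H^m(T^+), \]
so $H^m(B')$ is free by Lemma~\ref{free}(1). Thus $B'$ again satisfies the hypotheses
of the proposition. We iterate, and let $S$ be the union of
$B\subset B'\subset B''\subset\cdots$. This gives (1).

It suffices to check (2) for the single step $B\to B'$. Suppose that we are given
compatible maps $g\colon B\to A$ and $B'\to A/J$. Lift the image of $u_\alpha$ to a
cochain $w_\alpha$ of $A$. Then $g(z_\alpha)-dw_\alpha$ is a cocycle of $J$ of degree
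$\ge m$, so it equals $dw'_\alpha$ for a cochain $w'_\alpha$ of $J$. Sending
$u_\alpha$ to $w_\alpha+w'_\alpha$ defines the required lift.
\end{proof}

\section{Cohomology spheres via Witt vectors}\label{sec:spheres}

In this section, we construct the algebra to which Proposition~\ref{kill} will be
applied, and we prove Theorem~\ref{thmC}. Let $W=\Spec k[x_0,x_1,\dots]$ be the group
scheme of $p$-typical Witt vectors, with its endomorphisms
\[ Fx=(x_0^p,x_1^p,\dots),\qquad Vx=(0,x_0,x_1,\dots),\qquad
   [a]x=(ax_0,a^px_1,\dots). \]
Any sequence $a_0,a_1,\dots$ in $k$ defines a further endomorphism
\begin{equation}\label{phi}
 \varphi=F-\sum_{j\ge0}V^j[a_j],
\end{equation}
where the sum converges $V$-adically.

\subsection{The Artin--Hasse basis}
The series $\mathrm{AH}(t)=\exp\bigl(\sum_{j\ge0}t^{p^j}/p^j\bigr)$ has coefficients
in $\ZZ_{(p)}$. The Artin--Hasse exponential
\[ E(x)=\prod_{i\ge0}\mathrm{AH}(x_it^{p^i})=\sum_{r\ge0}e_r(x)\,t^r \]
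takes sums of Witt vectors to products of power series \cite[\S17]{Haz}. In other
words, $e_0=1$, $e_r(0)=0$ for $r>0$, and
\begin{equation}\label{addition}
 e_r(x+x')=\sum_{i+j=r}e_i(x)e_j(x').
\end{equation}

\begin{lemma}\label{basis}
The map $\bigl(\bigoplus_{r\ge0}ke_r\bigr)\otimes\cO(W)\to\cO(W)$ given by
$e_r\otimes f\mapsto e_r\cdot\varphi^*f$ is bijective.
\end{lemma}

\begin{proof}
Give $x_i$ the weight $p^i$, so that $e_r$ is homogeneous of weight $r$. Suppose first
that $\varphi=F$. Since $\mathrm{AH}(t)\equiv\sum_{j<p}t^j/j!\pmod{t^p}$, we have
\[ e_r\equiv\prod_ix_i^{r_i}/r_i!\pmod{(x_0^p,x_1^p,\dots)}, \]
where the $r_i$ are the digits of $r$ in base $p$. So the $e_r$ reduce to a basis of
$\cO(W)/(x_0^p,x_1^p,\dots)$. By the graded Nakayama lemma, they form a basis of the
free $k[x_0^p,x_1^p,\dots]$-module $\cO(W)$, as claimed.

In general, write $\varphi=F-\psi$. The $i$-th components of Witt vector addition and
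subtraction are homogeneous of weight $p^i$. Hence $\psi^*x_i$ has only terms of
weight $\le p^i$. Since $F^*x_i=x_i^p$ has weight $p^{i+1}$, it follows that
\[ \varphi^*x_i=x_i^p+(\text{terms of weight}<p^{i+1}). \]
For each monomial $\mu$, the part of highest weight of $e_r\cdot\varphi^*\mu$ is
therefore $e_r\cdot\mu^p$. The latter elements form a basis of $\cO(W)$, and hence so
do the former.
\end{proof}

\subsection{The universal algebra of a relation}

\begin{construction}\label{conB}
Fix $n\ge1$ and $\varphi$ as in \eqref{phi}. For an algebra $A$, let $C(A)$ be the
complex
\[ C^i(A)=N^iW(A)\oplus N^{i-1}W(A),\qquad d(x,y)=(dx,\ \varphi x-dy). \]
It fits into a long exact sequence
\begin{equation}\label{les}
 \cdots\to H^{n-1}(W(A))\to H^n(C(A))\to H^n(W(A))
 \xrightarrow{\ \varphi\ }H^n(W(A))\to\cdots.
\end{equation}
Let $K_\varphi$ be the simplicial affine group scheme which the Dold--Kan
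correspondence attaches to the complex $W\xrightarrow{\varphi}W$, placed in
homological degrees $n$ and $n-1$. Its $q$-th level is
$W^{\Surj(q,n)}\times W^{\Surj(q,n-1)}$. We define $B=\cO(K_\varphi)$, augmented by
the zero section.

There is a natural bijection
\begin{equation}\label{corep}
 \Hom(B,A)=\{n\text{-cocycles of }C(A)\}.
\end{equation}
Indeed, let $h_\bullet$ be the simplicial presheaf on affine $k$-schemes represented
by the $\Spec A^q$. By the Yoneda lemma, a map $B\to A$ is a map of simplicial abelian
presheaves $\ZZ[h_\bullet]\to K_\varphi$. By Dold--Kan, this is a chain map from the
normalized chains of $\ZZ[h_\bullet]$ to $W\xrightarrow{\varphi}W$. Such a chain map
is a pair $x\in N^nW(A)$, $y\in N^{n-1}W(A)$ with $dx=0$ and $dy=\varphi x$.
\end{construction}

For the rest of this section, we put
\[ m=\begin{cases}n+2&\text{if $p>2$ and $n>2$,}\\ n+1&\text{otherwise.}\end{cases} \]

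\begin{proposition}\label{cohB}
We have $H^0(B)=k$, $\dim_kH^n(B)=1$, and $H^i(B)=0$ for all other $i\le m$. If $n=1$,
then $B$ is a cohomology $1$-sphere.
\end{proposition}

\begin{proof}
Write $(w_\sigma)$ for the coordinates of $K(W,n)_q=W^{\Surj(q,n)}$. Let
$L^q\subset\cO(K(W,n)_q)$ be the subspace with basis the products
$\prod_\sigma e_{r_\sigma}(w_\sigma)$. By \eqref{EM} and \eqref{addition}, a map
$\theta\colon[q]\to[q']$ takes such a product to
\[ \prod_\sigma e_{r_\sigma}\Bigl(\sum_{\tau\theta=\sigma}w_\tau\Bigr)
   =\sum_{(s_\tau)}\ \prod_\tau e_{s_\tau}(w_\tau). \]
Here $(s_\tau)$ runs over the families with $\sum_{\tau\theta=\sigma}s_\tau=r_\sigma$
for all $\sigma$, and with $s_\tau=0$ whenever $\tau\theta$ is not surjective. So $L$
is a cosimplicial subspace. Moreover, with respect to the monomial bases, this formula
is the transpose of the ring map $k[t_\tau]\to k[t_\sigma]$ that sends $t_\tau$ to
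$t_{\tau\theta}$ if $\tau\theta$ is surjective and to $0$ otherwise. These ring maps
are the simplicial operators of $\Sym K(k,n)$. Thus
$L\simeq\bigoplus_{r\ge0}(\Sym^rK(k,n))^\vee$.

The complex $W\xrightarrow{\varphi}W$ maps to $W[n]$ by $(\id,0)$ and to
$W\xrightarrow{\id}W$ by $(\varphi,\id)$. Pulling back functions along the two
resulting simplicial maps and multiplying, we get a map of cosimplicial vector spaces
\[ L\otimes\cO(K_{\id})\longrightarrow B. \]
It is bijective in each level, by Lemma~\ref{basis} applied to each factor indexed by
$\Surj(q,n)$. The complex $W\xrightarrow{\id}W$ is contractible, so $K_{\id}$ is
simplicially contractible and $H^*(\cO(K_{\id}))=k$. Consequently,
\begin{equation}\label{sym}
 H^i(B)\simeq\bigoplus_{r\ge0}H_i\bigl(\mathrm{L}\Sym^r(k[n])\bigr)^\vee.
\end{equation}

The summands $r=0$ and $r=1$ contribute $k$ in degrees $0$ and $n$. For $r\ge2$, we use
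the d\'ecalage isomorphisms \cite[Prop.~I.4.3.2.1]{Ill}
\[ \mathrm{L}\Sym^r(U[1])\simeq(\mathrm{L}{\textstyle\bigwedge^r}U)[r],\qquad
   \mathrm{L}{\textstyle\bigwedge^r}(U[1])\simeq(\mathrm{L}\Gamma^rU)[r], \]
valid for any complex $U$ in homological degrees $\ge0$. If $n=1$, the first one shows
that the summands with $r\ge2$ vanish. If $n\ge2$, we get
$\mathrm{L}\Sym^r(k[n])\simeq\mathrm{L}\Gamma^r(k[n-2])[2r]$. As $K(k,n-2)$ is zero in
levels below $n-2$, this has homology only in degrees $\ge n+2r-2$. So no summand with
$r\ge2$ contributes in degrees $\le n+1$, and only $r=2$ can contribute in degree
$n+2$. For $p>2$, the functor $\Sym^2$ is a direct summand of the tensor square, so
$\mathrm{L}\Sym^2(k[n])$ is concentrated in degree $2n$. This exceeds $n+2$ when $n>2$.
\end{proof}

\subsection{Maps between cohomology spheres}\label{sec:maps}
We need the following standard properties of Witt vector cohomology.

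\begin{lemma}\label{witt}
The functor $A\mapsto W(A)$ preserves quasi-isomorphisms. If $A$ is a cohomology
$n$-sphere and $M=M(A)$, then $H^i(W(A))=0$ for $i\ne0,n$, the operator $V$ is
injective on $M$, and
\[ M/VM=H^n(A),\qquad M=\varprojlim_rM/V^rM. \]
\end{lemma}

\begin{proof}
Each $W_r(A)$ is an iterated extension of copies of $A$, and $W(A)$ is the limit of the
tower of surjections $W_{r+1}(A)\to W_r(A)$. The first claim follows from the five
lemma and the Milnor sequence. If $A$ is a cohomology $n$-sphere, then $H^i(W_r(A))=0$
for $i\ne0,n$, and $H^0(W_r(A))=W_r(k)$. The transition maps are surjective on $H^0$,
and also on $H^n$ because $H^{n+1}(A)=0$. Hence
$H^i(W(A))=\varprojlim_rH^i(W_r(A))$, and this group surjects onto each term of the
limit. The sequence $0\to W\xrightarrow{V^r}W\to W_r\to0$ therefore yields exact
sequences $0\to M\xrightarrow{V^r}M\to H^n(W_r(A))\to0$, which give the remaining
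claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
\emph{Step 1: the relation.} Choose $\xi_A\in M(A)$ lifting a generator of $H^n(A)$.
The operator $[a]$ acts on $M(A)/VM(A)=H^n(A)$ as multiplication by $a$. By
Lemma~\ref{witt} and successive approximation, every element of $M(A)$ has the form
$\sum_jV^j[c_j]\xi_A$ with $c_j\in k$. In particular, we can write
$F\xi_A=\sum_jV^j[a_j]\xi_A$. Define $\varphi$ by \eqref{phi}. It differs from
$F-\sum_{j<r}V^j[a_j]$ by $V^r$ composed with an endomorphism of $W$. So for every
cohomology $n$-sphere $A'$, it acts on $M(A')$ by the $V$-adically convergent series
\eqref{phi}. Thus $\varphi\xi_A=0$.

\smallskip
\emph{Step 2: the model.} Let $B$ be as in Construction~\ref{conB}. If $n\ge2$, then
Proposition~\ref{cohB} allows us to apply Proposition~\ref{kill}, and we obtain
$B\to S$. If $n=1$, put $S=B$. In both cases, $S$ is a cohomology $n$-sphere and
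$B\to S$ has the lifting property of Proposition~\ref{kill}(2). The map $B\to S$
corresponds to a cocycle $(x,y)$ of $C(S)$. Let $\xi\in M(S)$ be the class of $x$.
We claim:
\begin{itemize}
\item[$(*)$] If $A'$ is a cohomology $n$-sphere and $\xi'\in M(A')$ satisfies
$\varphi\xi'=0$, then there is a map of algebras $S\to A'$ taking $\xi$ to $\xi'$.
\end{itemize}
Indeed, by \eqref{les}, $\xi'$ comes from an $n$-cocycle of $C(A')$, that is, from a map
$B\to A'$. This map extends to $S$ by the lifting property for $A'\to0$, since
$H^i(A')=0$ for $i\ge m$.

Applying $(*)$ to $\xi_A$, we get a map $S\to A$ that is surjective on $H^n$, and hence
a quasi-isomorphism. We may therefore assume that $(A,\xi_A)=(S,\xi)$.

\smallskip
\emph{Step 3: existence.} Consider the maps
\begin{equation}\label{composite}
 [S,A']\longrightarrow\Hom_\Cart(M(S),M(A'))
 \xrightarrow{\ h\mapsto h(\xi)\ }\Ker\bigl(\varphi\colon M(A')\to M(A')\bigr).
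\end{equation}
Any $h$ in the middle term commutes with $V$, so it is $V$-adically continuous. By
Step~1, the second map is thus well defined and injective. The composite is surjective
by $(*)$. Hence the first map is surjective. If a morphism induces an isomorphism on
$M$, then it does so on $M/VM=H^n$, so it is an isomorphism in the homotopy category.

\smallskip
\emph{Step 4: uniqueness.} Now let $p>2$ and $n>2$, so that $m=n+2$. We show that the
composite \eqref{composite} is injective.

First, $S$ is cofibrant. By Lemma~\ref{witt} and \eqref{les}, the functor $C$ takes a
surjective quasi-isomorphism of algebras to a surjective quasi-isomorphism of
complexes, and the latter is surjective on cocycles. So $B$ is cofibrant by
\eqref{corep}, and $B\to S$ is a cofibration by its lifting property. As all algebras
are fibrant, every element of $[S,A']$ is represented by a map of algebras.

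Let $g_0,g_1\colon S\to A'$ be two maps that agree on $\xi$. Choose a path object, that
is, a factorization
\[ A'\xrightarrow{\ s\ }A''\longrightarrow A'\times A' \]
of the diagonal into a quasi-isomorphism and a surjection. The kernel $J$ of the
surjection has $H^i(J)\simeq H^{i-1}(A')$, which vanishes for $i\ge n+2=m$. The
restrictions of $g_0,g_1$ to $B$ correspond to cocycles $c_0,c_1\in C^n(A')$. Since
$H^{n-1}(W(A'))=0$, the sequence \eqref{les} shows that $c_1=c_0+db$ for some
$b\in C^{n-1}(A')$. Lift $(0,b)$ to $\tilde b\in C^{n-1}(A'')$. Then $s(c_0)+d\tilde b$
is a cocycle lifting $(c_0,c_1)$, so it defines a map $B\to A''$ lifting
$(g_0,g_1)|_B$. By the lifting property, $(g_0,g_1)$ lifts to a map $S\to A''$. Thus
$g_0$ and $g_1$ are homotopic.
\end{proof}

\section{Calabi--Yau varieties and Fourier--Mukai kernels}\label{sec:CY}

In this section, $k$ is again algebraically closed. For $X\in\CY_n$, let $A_X$ be the
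\v Cech algebra of a finite affine open cover. By Serre duality, it is a cohomology
$n$-sphere. We write $M(X)=M(A_X)$; this is the group $H^n(X,W)$. It remains to let
kernels act on $M(X)$.

\subsection{Witt vector cohomology via \texorpdfstring{$K$}{K}-theory}
The next statement is deduced from $\mathrm{TR}$ in \cite{AB,MR}. We prove it from the
following classical facts, in which $K$ denotes nonconnective $K$-theory of perfect
complexes.
\begin{enumerate}
\item[(a)] For a noetherian scheme $Z$ of finite dimension, there is a natural
convergent spectral sequence
$H^i_{\mathrm{Zar}}(Z,\mathscr K_j)\Rightarrow K_{j-i}(Z)$, where $\mathscr K_j$ has
stalks $K_j(\cO_{Z,z})$ \cite[Thm.~10.3]{TT}.
\item[(b)] For $j\le0$, the group $K_j$ of a ring does not change on dividing by a
nilpotent ideal. For a commutative local ring, $K_1$ is the group of units
\cite[Ch.~IX, XII]{Bas}.
\item[(c)] For a commutative ring $R$ over $k$, put $\Lambda(R)=1+tR[[t]]$, and let
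$\Lambda_r(R)$ be its reduction modulo $t^r$. For a prime $\ell\ne p$, put
\[ \varepsilon_\ell(f)=f(t)\cdot\prod_{\zeta\in k,\ \zeta^\ell=1}f(\zeta t)^{-1/\ell}. \]
This operator is the identity on $\Lambda_r$ for $\ell\ge r$. The composite
$\varepsilon$ of all the $\varepsilon_\ell$ is an idempotent, namely Cartier's
$p$-typical projector, and $E\colon W\to\Lambda$ is an isomorphism onto its image
\cite[\S\S16--17]{Haz}.
\end{enumerate}

\begin{proposition}\label{kernels}
Every $P\in D_{\mathrm{perf}}(X\times Y)$ induces a canonical map
$P_*\in\Hom_\Cart(M(X),M(Y))$. These maps make $M$ a functor on $\mathcal N\CY_n$, and
$(\cO_{\Gamma_f})_*=f^*$ for every morphism $f\colon Y\to X$.
\end{proposition}

\begin{proof}
Put $X_r=X\times\Spec k[t]/t^r$ and $\widetilde K_j(X_r)=\Ker(K_j(X_r)\to K_j(X))$. The
inclusion $X\to X_r$ is a homeomorphism and has a retraction. So a direct summand of
the spectral sequence (a) for $X_r$ reads
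\[ H^i(X,\widetilde{\mathscr K}_j)\Longrightarrow\widetilde K_{j-i}(X_r). \]
By (b), $\widetilde{\mathscr K}_j=0$ for $j\le0$ and
$\widetilde{\mathscr K}_1=\Lambda_r(\cO_X)$. The terms with $i>n=\dim X$ vanish too.
The corner term therefore gives an isomorphism
\begin{equation}\label{corner}
 \widetilde K_{1-n}(X_r)\simeq H^n(X,\Lambda_r(\cO_X)),
\end{equation}
natural in $X\in\CY_n$ and for $k$-linear ring maps $k[t]/t^r\to k[t]/t^{r'}$.

The sheaf $\Lambda_r(\cO_X)$ is an iterated extension of copies of $\cO_X$, so its
cohomology is computed by the \v Cech complex $\Lambda_r(A_X)$. Passing to the limit as
in Lemma~\ref{witt}, we obtain
\[ H^n(\Lambda(A_X))\simeq\varprojlim_r\widetilde K_{1-n}(X_r). \]
By (c), $E$ identifies $M(X)$ with the image of $\varepsilon$ on this group. By the
formula for $E$, the operators $V$ and $[a]$ correspond to the substitutions
$t\mapsto t^p$ and $t\mapsto at$.

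The pullback of $P$ to $X_r\times_{k[t]/t^r}Y_r$ defines a Fourier--Mukai functor from
perfect complexes on $X_r$ to perfect complexes on $Y_r$, and hence a map on
$K$-groups. These maps depend only on the isomorphism class of $P$, take convolution
to composition, and equal $f^*$ when $P=\cO_{\Gamma_f}$. Since $X$ is flat and proper
over $k$, they commute with base change along all $k$-linear ring maps
$k[t]/t^r\to k[t]/t^{r'}$. So they induce an additive map
$H^n(\Lambda(A_X))\to H^n(\Lambda(A_Y))$ which commutes with $t\mapsto t^p$ and
$t\mapsto at$. It also commutes with $\varepsilon$, because on each of the $p$-power
torsion groups \eqref{corner}, $\varepsilon$ is a finite $\ZZ_{(p)}$-linear combination
of substitutions $t\mapsto\zeta t$. By restriction, we get a map
$P_*\colon M(X)\to M(Y)$ commuting with $V$ and the $[a]$. Finally, $P_*$ commutes with
$F$, since $VF=p$ and $V$ is injective on $M(Y)$.
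\end{proof}

\subsection{Derived invariance}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Orlov's theorem \cite[Thm.~2.2]{Orl}, every $k$-linear exact equivalence between the
derived categories of smooth projective varieties is given by a kernel, and the kernel
is unique up to isomorphism. So $X$ and $Y$ are isomorphic in $\mathcal N\CY_n$.
Proposition~\ref{kernels} gives an isomorphism $M(X)\simeq M(Y)$, and
Theorem~\ref{thmC} lifts it to an isomorphism $A_X\simeq A_Y$ in the homotopy category
of algebras. Now apply $\Spec$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For a kernel $P\in D_{\mathrm{perf}}(X\times Y)$, Theorem~\ref{thmC} provides a unique
$g_P\in[A_X,A_Y]$ with $M(g_P)=P_*$. By this uniqueness and
Proposition~\ref{kernels}, the assignment $P\mapsto g_P$ is functorial, and it takes
$\cO_{\Gamma_f}$ to the pullback $f^*\colon R\Gamma(X,\cO)\to R\Gamma(Y,\cO)$. Put
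$\widetilde\UU(X)=\UU(X)$ and $\widetilde\UU(P)=\Spec g_P$. Then
$\widetilde\UU\circ\mathcal N=\UU$.
\end{proof}

\begin{remark}[Base points]
Rational points of $X$ and $Y$ give augmentations of $A_X$ and $A_Y$. The isomorphism
in Theorem~\ref{thmA} comes from quasi-isomorphisms $A_X\leftarrow S\to A_Y$, and these
can be chosen to respect the augmentations. For $n\ge2$ this is automatic: $S$ has only
one map to $k$, since $C^n(k)=0$ and the adjoined cochains have positive degree. For
$n=1$, one subtracts from $y\in W(A^0)$, in each of the two cocycles $(x,y)$, its value
in $W(k)$ at the base point. Hence $\UU(X)\simeq\UU(Y)$ as pointed stacks, and
$\pi_i^{\mathrm U}(X)\simeq\pi_i^{\mathrm U}(Y)$ for all $i\ge0$.
\end{remark}

\end{document}
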